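\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[A Short Proof of the Sharp Minkowski-Type Inequality]{A Short Proof of the Sharp Minkowski-Type Inequality in Cartan-Hadamard 3-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Hong's sharp lower bound for the total mean curvature of a strictly convex surface in a Cartan-Hadamard 3-space, including the equality case. Along harmonic mean curvature flow, the difference of the two sides satisfies a linear differential inequality, which replaces the infinite iteration of the original proof. The argument also dispenses with Kleiner's isoperimetric theorem and with Ghomi-Spruck's inequality and rigidity lemma.
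\end{abstract}

\maketitle

\section{Introduction}

Minkowski \cite{minkowski} discovered that the area $S(\Gamma)$ of a closed convex surface $\Gamma\subset\RR^3$ is controlled by its \emph{total mean curvature} $M(\Gamma):=\int_\Gamma H\,d\mu$, where $H$ is the sum of the principal curvatures:
\begin{equation}\label{eq:minkowski}
M(\Gamma)\geq\sqrt{16\pi S(\Gamma)}.
\end{equation}
We are concerned with versions of \eqref{eq:minkowski} in a \emph{Cartan-Hadamard space}, that is, a Riemannian manifold which is complete, simply connected, and has sectional curvature $K\leq0$. In dimension three, assuming $K\leq a\leq 0$, Ghomi and Spruck \cite{gs-minkowski} obtained
\begin{equation}\label{eq:gs}
M(\Gamma)\geq\sqrt{16\pi S(\Gamma)-2aS(\Gamma)^2}
\end{equation}
by shrinking $\Gamma$ to a point along harmonic mean curvature flow.

For $a<0$, inequality \eqref{eq:gs} is strict even for spheres in the model space $\HH^3(a)$ of constant curvature $a$. Hong \cite{hong} found a volume term which makes it sharp. Let $\eta_{0,a}(x)$ and $\xi_{0,a}(x)$ be the area and the total mean curvature of a geodesic sphere enclosing volume $x$ in $\HH^3(a)$, where $\HH^3(0)=\RR^3$. Our purpose is to give a simpler proof of the main theorem of \cite{hong} and its corollary.

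\begin{thm}[Hong]\label{thm:main}
Suppose that $N$ is a Cartan-Hadamard 3-space with $K\leq a\leq0$, and that $\Gamma\subset N$ is a smooth strictly convex surface bounding a domain $\Omega$ of volume $V(\Omega)$. Then
\begin{equation}\label{eq:main}
M(\Gamma)\geq\sqrt{16\pi S(\Gamma)-2aS(\Gamma)^2-2a\,\eta_{0,a}(V(\Omega))^2}.
\end{equation}
If the two sides are equal, then $\Omega$ is isometric to a geodesic ball of $\HH^3(a)$.
\end{thm}

\begin{cor}[Hong]\label{cor:main}
Under the same hypotheses,
\begin{equation}\label{eq:cor}
M(\Gamma)\geq\xi_{0,a}(V(\Omega)),
\end{equation}
with the same conclusion in the case of equality.
\end{cor}

One cannot replace $\eta_{0,a}(V(\Omega))$ by $S(\Gamma)$ in \eqref{eq:main}. The result would be an inequality proposed by Santal\'o, which fails for thin neighborhoods of large totally geodesic disks by an example of Naveira-Solanes; see \cite[Note 1.3]{gs-minkowski}, and \cite{hong-santalo} for further examples. In $\RR^3$, recent preprints \cite{li-li,sharp-r3} extend \eqref{eq:minkowski} to mean-convex surfaces. Before \cite{gs-minkowski}, harmonic mean curvature flow had been applied to geometric inequalities in hyperbolic space by Andrews-Hu-Li \cite{ahl}.

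The proof in \cite{hong} works with the difference of the \emph{squares} of the two sides of \eqref{eq:main}. Its monotonicity along the flow depends on \eqref{eq:cor}, which is in turn deduced from \eqref{eq:main}, and this circle is broken by an infinite iteration. We observe that the circle does not arise if one subtracts the two sides \emph{without squaring them}. In place of \eqref{eq:cor} one then needs only the isoperimetric inequality for the evolving surfaces, and the same flow proves this in a few lines. As in \cite{gs-minkowski,hong}, we quote Xu's theorem that the flow converges to a point. All the other facts we use are classical. The two proofs are compared in Section \ref{sec:comparison}.

\section{Preliminaries}

From now on $N$ and $a$ are as in Theorem \ref{thm:main}, and we write
\[
k:=-a\geq0,\qquad \eta:=\eta_{0,a},\qquad \xi:=\xi_{0,a}.
\]

\subsection{Notation and Facts about Convex Surfaces}
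Surfaces are smooth, closed and connected. A surface $\Gamma\subset N$ is \emph{strictly convex} if its principal curvatures $\kappa_1,\kappa_2$ with respect to the outward unit normal $\nu$ are positive. By Hadamard's theorem, extended to Cartan-Hadamard spaces by Alexander \cite{alexander}, an immersed surface with positive principal curvatures is an embedded sphere bounding a convex body. Put
\[
H:=\kappa_1+\kappa_2,\qquad G:=\kappa_1\kappa_2,\qquad \G:=\int_\Gamma G\,d\mu .
\]
The intrinsic curvature of $\Gamma$ is $G+K(T\Gamma)$, where $K(T\Gamma)$ is the curvature of $N$ on the tangent plane. Hence the Gauss-Bonnet theorem gives
\begin{equation}\label{eq:GB}
\G=4\pi-\int_\Gamma K(T\Gamma)\,d\mu\geq4\pi+kS(\Gamma).
\end{equation}

\subsection{Notation and Facts about the Model Space}
Let $s(r):=\sinh(\sqrt{k}\,r)/\sqrt{k}$, with $s(r):=r$ if $k=0$, so that $(s')^2=1+ks^2$. A sphere of radius $r$ in $\HH^3(a)$ has area $4\pi s^2$, which is the $r$-derivative of its enclosed volume. Its total mean curvature is $8\pi ss'$, which is the $r$-derivative of its area. Therefore, on $(0,\infty)$,
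\begin{equation}\label{eq:profile}
\eta\,\eta'=\xi=\sqrt{16\pi\eta+4k\eta^2}.
\end{equation}
In particular these spheres give equality in \eqref{eq:main}. The function $\eta$ is an increasing homeomorphism of $[0,\infty)$, and by \eqref{eq:profile} its inverse satisfies
\begin{equation}\label{eq:inverse}
(\eta^{-1})'(y)=\frac12\sqrt{\frac{y}{4\pi+ky}}\qquad(y>0).
\end{equation}

\subsection{Notation and Facts about Harmonic Mean Curvature Flow}
A family of immersions $X_t\colon\Gamma\to N$ moves by \emph{harmonic mean curvature flow} if
\begin{equation}\label{eq:flow}
\partial_tX_t=-F\nu,\qquad F:=G/H.
\end{equation}
We use the following theorem \cite{xu,gulliver-xu}, in the form in which it is stated in \cite[Section 2]{gs-minkowski}.

\begin{thm}[G. Xu]\label{thm:xu}
For each smooth strictly convex surface $\Gamma$ in a Cartan-Hadamard 3-space, \eqref{eq:flow} has a smooth solution on an interval $[0,T)$, starting from the inclusion of $\Gamma$, such that every $\Gamma_t:=X_t(\Gamma)$ is strictly convex and $X_t$ converges uniformly to a point $o$ as $t\to T$.
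\end{thm}

Let $\Omega_t$ be the domain bounded by $\Gamma_t$. We regard
\[
V:=V(\Omega_t),\quad S:=S(\Gamma_t),\quad M:=M(\Gamma_t),\quad
\G:=\int_{\Gamma_t}G\,d\mu,\quad \F:=\int_{\Gamma_t}F\,d\mu
\]
as smooth positive functions of $t\in[0,T)$. Every normal variation with velocity $-F\nu$ satisfies \cite[Theorem 3.2]{huisken-polden}
\begin{gather*}
\partial_t\,d\mu=-FH\,d\mu,\qquad \nabla_t\nu=\nabla^{\Gamma_t}F,\\
\partial_tH=\Delta F+\big(H^2-2G+\Ric(\nu,\nu)\big)F,
\end{gather*}
where $\Delta$ is the Laplacian of $\Gamma_t$ and $\Ric$ is the Ricci tensor of $N$. Thus the first variations of volume, area and total mean curvature are
\begin{equation}\label{eq:variation}
V'=-\F,\qquad S'=-\G,\qquad M'=-\int_{\Gamma_t}\big(2G-\Ric(\nu,\nu)\big)F\,d\mu .
\end{equation}

We also have
\begin{equation}\label{eq:limit}
V\to0\quad\text{and}\quad S\to0\qquad\text{as }t\to T.
\end{equation}
Indeed, for any $\varepsilon>0$, the convex body $\overline{\Omega}_t$ eventually lies in the ball $B_\varepsilon(o)$, so $V\to0$. The nearest point projection to $\overline{\Omega}_t$ is $1$-Lipschitz \cite[Proposition II.2.4]{bridson-haefliger}. It maps $\partial B_\varepsilon(o)$ onto $\Gamma_t$, because each outward normal ray of $\Gamma_t$ meets that sphere. So $S$ is eventually at most the area of $\partial B_\varepsilon(o)$, which tends to $0$ with $\varepsilon$.

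\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

Step 1 below adapts to the flow \eqref{eq:flow} the monotonicity of the isoperimetric difference, which Topping \cite{topping} and Schulze \cite{schulze2008,schulze2020} used for flows by mean curvature and its powers. Estimate \eqref{eq:M'} is that of Ghomi-Spruck \cite{gs-minkowski}, with the volume term kept as in \cite{hong}. The argument that an extremal surface is a geodesic sphere also comes from \cite{gs-minkowski}. The main new point is the comparison of \eqref{eq:M'} with \eqref{eq:L'}.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Evolve $\Gamma$ as in Theorem \ref{thm:xu}, and let
\[
L:=\sqrt{16\pi S+2kS^2+2k\,\eta(V)^2}
\]
be the right-hand side of \eqref{eq:main} for $\Gamma_t$. It is smooth and positive on $[0,T)$, and $L\to0$ as $t\to T$ by \eqref{eq:limit}.

\medskip
\noindent\textbf{Step 1: Area and volume}

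Since $H^2\geq4G$, we have $F\leq\frac12\sqrt{G}$. The Cauchy--Schwarz inequality, \eqref{eq:GB} and \eqref{eq:inverse} give
\[
-V'=\F\leq\frac12\sqrt{S\G}\leq\frac{\G}{2}\sqrt{\frac{S}{4\pi+kS}}=-\frac{d}{dt}\,\eta^{-1}(S).
\]
Integrating over $[t,T)$ and using \eqref{eq:limit}, we get $V\leq\eta^{-1}(S)$, that is, $S\geq\eta(V)$. By \eqref{eq:profile}, it follows that
\begin{equation}\label{eq:Lxi}
L\geq\xi(V)\qquad\text{on }[0,T).
\end{equation}

\medskip
\noindent\textbf{Step 2: A linear differential inequality}

By \eqref{eq:variation}, the bound $\Ric(\nu,\nu)\leq-2k$, and the Cauchy--Schwarz inequality $\G^2\leq M\int_{\Gamma_t}G^2/H\,d\mu$,
\begin{equation}\label{eq:M'}
-M'\geq2\int_{\Gamma_t}\frac{G^2}{H}\,d\mu+2k\F\geq\frac{2\G^2}{M}+2k\F .
\end{equation}
The function $L$ obeys the opposite inequality. Differentiating it with the help of $\eta\eta'=\xi$, and then applying \eqref{eq:GB} to the first term and \eqref{eq:Lxi} to the second, we find
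\begin{equation}\label{eq:L'}
-L'=\frac{2(4\pi+kS)\,\G}{L}+2k\,\frac{\xi(V)}{L}\,\F\leq\frac{2\G^2}{L}+2k\F .
\end{equation}
The terms $2k\F$ cancel on subtraction, leaving
\begin{equation}\label{eq:linear}
(M-L)'\leq\frac{2\G^2}{ML}\,(M-L).
\end{equation}
Hence the function
\[
\phi(t):=\big(M(t)-L(t)\big)\exp\left(-\int_0^t\frac{2\G^2}{ML}\,d\tau\right)
\]
is non-increasing. Since $M>0$ and the exponential lies in $(0,1]$, we have $\phi\geq-L$. As $L\to0$, this shows that $\phi\geq0$ on $[0,T)$. Together with \eqref{eq:Lxi}, we obtain
\begin{equation}\label{eq:chain}
M\geq L\geq\xi(V).
\end{equation}
At $t=0$, this proves \eqref{eq:main} and \eqref{eq:cor}.

\medskip
\noindent\textbf{Step 3: Equality case}

By \eqref{eq:chain}, equality in either \eqref{eq:main} or \eqref{eq:cor} gives $\phi(0)=0$. Being non-negative and non-increasing, $\phi$ then vanishes identically. So $M\equiv L$, and all the inequalities in \eqref{eq:M'} and \eqref{eq:L'} are equalities. From the two inequalities in \eqref{eq:M'}, and from the use of \eqref{eq:GB} in \eqref{eq:L'}, we read off that on every $\Gamma_t$
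\begin{equation}\label{eq:equality}
\Ric(\nu,\nu)=2a,\qquad F=f(t),\qquad K(T\Gamma_t)=a,
\end{equation}
where $f>0$ depends only on $t$.

Now $\nabla_t\nu=\nabla^{\Gamma_t}F=0$, so each curve $t\mapsto X_t(p)$ runs along a geodesic with speed $f(t)$ and tends to $o$. Geodesics of $N$ minimize length, so every point of $\Gamma_t$ is at distance $r(t):=\int_t^Tf\,d\tau$ from $o$. A closed surface contained in the sphere $\partial B_{r(t)}(o)$ is the whole sphere. Thus $\Omega=B_{r(0)}(o)$, and the surfaces $\Gamma_t$ cover $\Omega\setminus\{o\}$.

Fix $x\in\Gamma_t$. Because $\dim N=3$, each unit vector $u\in T_xN$ satisfies
\[
K(u^\perp)-a=\left(\tfrac12\operatorname{scal}-a\right)|u|^2-\Ric(u,u),
\]
where $\operatorname{scal}$ is the scalar curvature of $N$. The right-hand side is a quadratic form in $u$, and it is negative semidefinite since $K\leq a$. Its trace, computed in an orthonormal basis containing $\nu$, is $K(T_x\Gamma_t)+\Ric(\nu,\nu)-3a$, which is $0$ by \eqref{eq:equality}. So the form vanishes. Hence $K\equiv a$ on $\Omega\setminus\{o\}$, and at $o$ by continuity. By the Jacobi equation, the metric of $\Omega$ in polar coordinates about $o$ is $dr^2+s(r)^2g_{\mathbb{S}^2}$. Therefore $\Omega$ is isometric to a ball of radius $r(0)$ in $\HH^3(a)$.
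\end{proof}

\section{Comparison with the Original Proof}\label{sec:comparison}

In this section, we explain why no iteration was needed. For the difference of squares, the computations in \eqref{eq:M'} and \eqref{eq:L'} give
\[
(M^2-L^2)'\leq-4k\big(M-\xi(V)\big)\F .
\]
To know the sign of the right-hand side one needs $M\geq\xi(V)$, which is Corollary \ref{cor:main}. For this reason Hong \cite{hong} starts from \eqref{eq:gs} and Kleiner's isoperimetric theorem \cite{kleiner}, and builds a sequence of bounds $M\geq Q_n(V)$, each of which supplies a monotone quantity leading to the next. It is then shown that the $Q_n$ converge, that the limit solves a nonlinear integral equation, and that this limit is $\xi$.

For $M-L$, the volume terms are compared through $L\geq\xi(V)$, an inequality in which $M$ does not appear. What remains in \eqref{eq:linear} is a positive multiple of $M-L$ itself, so its sign need not be known beforehand. The integrating factor is at most $1$, so no estimate of the coefficient near the extinction time is required either.

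Three results quoted in \cite{hong} also drop out. Inequality \eqref{eq:gs} becomes a consequence instead of an input. Kleiner's theorem, whose proof rests on the existence and regularity of isoperimetric regions, is needed only for strictly convex surfaces, and Step 1 proves that case. Finally, the trace computation in Step 3 takes the place of the rigidity lemma \cite[Lemma 5.4]{gs-total}.

\begin{thebibliography}{99}

\bibitem{alexander}
S. Alexander, \emph{Locally convex hypersurfaces of negatively curved spaces}, Proc. Amer. Math. Soc. \textbf{64} (1977), 321--325.

\bibitem{ahl}
B. Andrews, Y. Hu, and H. Li, \emph{Harmonic mean curvature flow and geometric inequalities}, Adv. Math. \textbf{375} (2020), 107393; arXiv:1903.05903.

\bibitem{bridson-haefliger}
M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{gs-total}
M. Ghomi and J. Spruck, \emph{Total curvature and the isoperimetric inequality in Cartan-Hadamard manifolds}, J. Geom. Anal. \textbf{32} (2022), Paper No. 50; arXiv:1908.09814.

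\bibitem{gs-minkowski}
M. Ghomi and J. Spruck, \emph{Minkowski inequality in Cartan-Hadamard manifolds}, Int. Math. Res. Not. IMRN (2023), no. 20, 17892--17910; arXiv:2206.06554.

\bibitem{gulliver-xu}
R. Gulliver and G. Xu, \emph{Examples of hypersurfaces flowing by curvature in a Riemannian manifold}, Comm. Anal. Geom. \textbf{17} (2009), 701--719; arXiv:0904.1255.

\bibitem{hong}
F. Hong, \emph{Sharp Minkowski-type inequality in Cartan-Hadamard 3-spaces}, arXiv:2603.19646 (2026).

\bibitem{hong-santalo}
F. Hong, \emph{On Santal\'o's problem}, arXiv:2606.01771 (2026).

\bibitem{huisken-polden}
G. Huisken and A. Polden, \emph{Geometric evolution equations for hypersurfaces}, Calculus of variations and geometric evolution problems (Cetraro, 1996), Lecture Notes in Math., vol. 1713, Springer, Berlin, 1999, pp. 45--84.

\bibitem{kleiner}
B. Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. \textbf{108} (1992), 37--47.

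\bibitem{li-li}
J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212 (2026).

\bibitem{minkowski}
H. Minkowski, \emph{Volumen und Oberfl\"ache}, Math. Ann. \textbf{57} (1903), 447--495.

\bibitem{schulze2008}
F. Schulze, \emph{Nonlinear evolution by mean curvature and isoperimetric inequalities}, J. Differential Geom. \textbf{79} (2008), 197--241; arXiv:math/0606675.

\bibitem{schulze2020}
F. Schulze, \emph{Optimal isoperimetric inequalities for surfaces in any codimension in Cartan-Hadamard manifolds}, Geom. Funct. Anal. \textbf{30} (2020), 255--288; arXiv:1802.00226.

\bibitem{sharp-r3}
\emph{A sharp total mean curvature inequality in $\RR^3$}, preprint, arXiv:2612.06586 (2026).

\bibitem{topping}
P. Topping, \emph{Mean curvature flow and geometric inequalities}, J. Reine Angew. Math. \textbf{503} (1998), 47--61.

\bibitem{xu}
G. Xu, \emph{Harmonic mean curvature flow in Riemannian manifolds and Ricci flow on noncompact manifolds}, Ph.D. thesis, University of Minnesota, 2010.

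\end{thebibliography}

\end{document}
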